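\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}_{2}(\Rd)}
\newcommand{\MT}{\mathsf{MT}(\mu,\nu)}
\newcommand{\MCov}{\operatorname{MCov}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\bary}{\operatorname{bary}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\csupp}{\widehat{\operatorname{supp}}}
\newcommand{\ri}{\operatorname{ri}}
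\newcommand{\dom}{\operatorname{dom}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A primal proof of the existence of Bass martingales]
{A primal proof of the existence of Bass martingales in $\Rd$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brenier's theorem identifies optimal transports for the quadratic cost with
gradients of convex functions. Its martingale analogue, due to
Backhoff-Veraguas, Beiglb\"ock, Schachermayer and Tschiderer, states that for
irreducible marginals the solution of the martingale Benamou--Brenier problem
is a Bass martingale. The known proofs obtain the convex function as a limit in
an infinite-dimensional dual problem.

We give a short proof which stays on the primal side. A first variation shows
that the transition kernels of the optimizer all have the same convex support.
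A Lagrange multiplier in $\Rd$ then shows that their Brenier maps are
translates of one another. The theorem was originally stated as an equivalence,
but Beiglb\"ock, Hasenbichler and Pammer recently disproved the reverse
implication for $d\ge2$. Our first variation gives the exact condition under
which that implication holds.
\end{abstract}

\maketitle

\section{Introduction}

For the quadratic cost, optimal transport has a variational and a structural
description. Benamou and Brenier \cite{BeBr00} describe it as the motion of
least kinetic energy, and Brenier \cite{Br91} as the gradient of a convex
function. Both descriptions have counterparts for martingales. The passage from
the first to the second is the main theorem of \cite{BBST}, and the purpose of
this article is to give a short proof of it.

\subsection{The martingale optimization problem}

Let $\mu,\nu$ be probabilities on $\Rd$ with finite second moments, with $\mu$
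dominated by $\nu$ in convex order. The martingale Benamou--Brenier problem is
\begin{equation}\label{MBB}\tag{MBB}
\inf_{\substack{M_0\sim\mu,\ M_1\sim\nu,\\ M_t=M_0+\int_0^t\sigma_s\,dW_s}}
\E\Big[\int_0^1|\sigma_t-I_d|_{\mathrm{HS}}^2\,dt\Big].
\end{equation}
The filtered probability space may vary, $W$ is a $d$-dimensional Brownian
motion on it with $W_0=0$, the process $\sigma$ is progressive, and $M$ is
required to be a martingale. By \cite[Theorem 2.2]{BBHK} there is an optimizer,
unique in law. A martingale with this law is called \emph{stretched Brownian
motion} from $\mu$ to $\nu$.

\subsection{Bass martingales and irreducibility}

The structural counterpart goes back to a construction of Bass \cite{Ba83}. We
use the following two notions from \cite{BBST}.

\begin{definition}
A \emph{Bass martingale} from $\mu$ to $\nu$ is a process of the form
\[
M_t=\E[\nabla v(B_1)\mid B_s,\ s\le t]=\E[\nabla v(B_1)\mid B_t],
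\qquad 0\le t\le1,
\]
with $M_0\sim\mu$ and $M_1\sim\nu$. Here $B$ is a Brownian motion with an
arbitrary initial law, the \emph{potential} $v\colon\Rd\to\R$ is convex, and
$\nabla v(B_1)\in L^2$.
\end{definition}

\begin{definition}
The pair $(\mu,\nu)$ is \emph{irreducible} if, whenever $A,U\subseteq\Rd$ are
Borel sets with $\mu(A)>0$ and $\nu(U)>0$, some martingale $X$ with
$X_0\sim\mu$ and $X_1\sim\nu$ satisfies $\mathbb P(X_0\in A,\,X_1\in U)>0$.
\end{definition}

\subsection{Structure of stretched Brownian motion}

The result we reprove is the following.

\begin{theorem}[{\cite[Theorem 1.3]{BBST}}]\label{thm:main}
Let $\mu,\nu$ be probabilities on $\Rd$ in convex order, with finite second
moments, such that $(\mu,\nu)$ is irreducible. Then stretched Brownian motion
from $\mu$ to $\nu$ is a Bass martingale. In particular, a Bass martingale from
$\mu$ to $\nu$ exists.
\end{theorem}

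The statement in \cite{BBST} also contains the reverse implication, quoted from
\cite{BBHK}: every Bass martingale is stretched Brownian motion. \emph{This
implication is false for $d\ge2$}, as Beiglb\"ock, Hasenbichler and Pammer
\cite[Theorem 1.1]{BHP} discovered, so the equivalence cannot be proved as
printed. We determine instead exactly when it holds. Write $\MT$ for the set of
martingale couplings of $\mu$ and $\nu$, and $(\pi_x)_x$ for the transition
kernel of $\pi\in\MT$. As in \cite{BHP}, the \emph{Jensen gap} of a lower
semicontinuous convex function $\psi$ which is $\mu$-a.e.\ finite is
\[
D_\pi(\psi)\coloneqq\int\Big(\int\psi\,d\pi_x-\psi(x)\Big)\,\mu(dx)
\in[0,+\infty].
\]

\begin{theorem}\label{thm:converse}
Let $M$ be a Bass martingale from $\mu$ to $\nu$ with potential $v$, let $v^*$
be the convex conjugate of $v$, and put $\kappa\coloneqq\Law(M_0,M_1)$. Then
$(\mu,\nu)$ is irreducible, $v^*$ is $\mu$-a.e.\ finite, and
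$D_\kappa(v^*)<+\infty$. Moreover, $M$ is stretched Brownian motion if and only
if
\begin{equation}\label{eq:gap}
D_\pi(v^*)\le D_\kappa(v^*)\qquad\text{for all }\pi\in\MT.
\end{equation}
Condition \eqref{eq:gap} holds if $d=1$, if $v^*\in L^1(\nu)$, or if
$B_0\in L^2$. For every $d\ge2$ there is a Bass martingale for which it fails.
\end{theorem}

Thus, for irreducible marginals, a martingale is stretched Brownian motion if
and only if it is a Bass martingale satisfying \eqref{eq:gap}.

\subsection{Weak transport formulation and primal viewpoint}

Let $\gamma$ be the standard Gaussian law and let $\MCov(\rho,p)$ be the
supremum of $\E\langle Z,Y\rangle$ over $Z\sim\rho$, $Y\sim p$. Problem
\eqref{MBB} reduces to maximizing
\begin{equation}\label{eq:J}
J(\pi)\coloneqq\int\MCov(\gamma,\pi_x)\,\mu(dx),\qquad\pi\in\MT.
\end{equation}
Let $\kappa$ be the maximizer. Each $\kappa_x$ is the image of $\gamma$ under
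its own Brenier map, and Theorem \ref{thm:main} says that these maps differ
only by a shift of the argument. We show this in two steps.

First we perturb $\kappa$ in the direction of another martingale coupling
$\pi$. If $\pi_x$ charged the complement of the closed convex hull of
$\supp\kappa_x$, for a non-negligible set of $x$, then $J$ would increase at an
infinite rate. By irreducibility, almost all of these convex hulls therefore
coincide.

Next we compare two kernels $\kappa_x$ and $\kappa_{x'}$. They split the measure
$\kappa_x+\kappa_{x'}$ optimally, subject to one barycenter constraint. By the
first step this constraint has a Lagrange multiplier $\zeta\in\Rd$. Adding the
multiplier term amounts to shifting one of the two Gaussians by $\zeta$. What
remains is an ordinary transport problem, from a mixture of two Gaussians, and
its Brenier map produces both kernels.

\subsection{Literature}

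The proof in \cite{BBST} begins with a duality theorem for \eqref{eq:J}. It
bounds a dual optimizing sequence with the help of the De March--Touzi theory
\cite{DeTo19} and Koml\'os' theorem, shows that a limit is a dual optimizer in
a relaxed sense, and converts this optimizer into a Bass martingale.
Hasenbichler, Joseph, Loeper, Ob{\l}\'oj and Pammer \cite{HJLOP} give a second,
constructive existence proof, valid under moments of any order $p>1$. It rests
on descent and compactness properties of the dual iterates of the martingale
Sinkhorn algorithm. Our proof needs neither the dual problem, nor compactness
of dual potentials, nor convex pavings, and it uses no result of \cite{BBST}.

Several of its ingredients have antecedents. The reduction to \eqref{eq:J} is
from \cite{BBHK}, and Lemma \ref{lem:pairs} is a weak form of the monotonicity
principle introduced there to study the case $d=2$. The closest argument to
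ours is the proof of \cite[Theorem 1.3]{BHP}, which obtains a Bass
representation by pairing each kernel with a fixed one, as we do in Section
\ref{sec:proof}. That proof assumes that the kernels are equivalent to $\nu$,
and it treats each pair by invoking the existence theorem of \cite{BBST}. Our
contribution is to replace these two inputs by the direct arguments of Section
\ref{sec:first} and Lemma \ref{lem:two}.

The conclusion of Corollary \ref{cor:support} is known: in
\cite[Corollary 7.7]{BBST} and \cite[Corollary 1.7]{ScTs} it is a consequence
of the Bass structure, whereas here it comes first. That Kantorovich potentials
give the first variation of a transport cost is classical
\cite[Section 7.2]{Sa15}; see \cite{ELN} for first-order conditions in weak
transport. The multiplier in Lemma \ref{lem:two} can be viewed as a minimizer
of the Bass functional of \cite{BST} for an initial law with two atoms.

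In Theorem \ref{thm:converse}, irreducibility is noted in \cite{BBST}. The role
of the Jensen gap, the sufficient conditions and the existence of a
counterexample are found in \cite{BHP}, and the case $d=1$ already in
\cite{BBHK}. We include an explicit counterexample so that the reader can check
the failure here. Unlike the one in \cite{BHP}, it does not have compact
support.

\subsection{Structure of the paper}

Section \ref{sec:notation} fixes notation and lists the textbook results we
use. Sections \ref{sec:first} and \ref{sec:pairs} carry out the two steps
described above, and Section \ref{sec:proof} combines them to prove Theorem
\ref{thm:main}. Section \ref{sec:converse} and Appendix \ref{app:example} prove
Theorem \ref{thm:converse} and are not needed for Theorem \ref{thm:main}.

\section{Definitions and notation}\label{sec:notation}

\begin{itemize}
\item $\PP$ is the Polish space of probabilities with finite second moment,
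with the quadratic Wasserstein distance. For $p\in\PP$, we write $\bary(p)$ for
the barycenter, $\csupp(p)$ for the closed convex hull of the support, and
$f(p)$ for the image under a map $f$.
\item Kernels of couplings $\pi\in\MT$ are chosen Borel, with $\pi_x\in\PP$ and
$\bary(\pi_x)=x$ for every $x$. We call $\pi$ \emph{optimal} if it maximizes
$J$.
\item $\gamma_\zeta$ is the law $N(\zeta,I_d)$ and $\gamma^t$ is the law
$N(0,tI_d)$.
\item $F(p)\coloneqq\MCov(\gamma,p)$. This function is continuous on $\PP$ and
satisfies $0\le F(p)\le\frac12(d+\int|y|^2\,dp)$, so $J$ is finite.
\item $\ri$ denotes the relative interior, and $\dom\psi\coloneqq\{\psi<+\infty\}$.
\end{itemize}

Besides basic convex analysis, It\^o calculus and the Gaussian Poincar\'e
inequality, we use three standard results.

\smallskip\noindent
\emph{Brenier's theorem} \cite[Theorem 2.12]{Vi03}. Let $\rho,p\in\PP$, with
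$\rho$ equivalent to Lebesgue measure. There is a convex $v\colon\Rd\to\R$,
unique up to an additive constant, with $\nabla v(\rho)=p$. The only coupling
attaining $\MCov(\rho,p)$ is $(\mathrm{id},\nabla v)(\rho)$.

\smallskip\noindent
\emph{Stability} \cite[Corollary 5.23]{Vi09}. If $\rho$ is fixed as above and
$p_n\to p$ in $\PP$, then the corresponding maps satisfy
$\nabla v_n\to\nabla v$ in $\rho$-probability.

\smallskip\noindent
\emph{Measurable selection} \cite[Theorems 18.1 and 21.10]{Ke95}. Let $E,E'$ be
Polish spaces, $m$ a Borel probability on $E$, and $S\subseteq E\times E'$ a
Borel set. The projection of $S$ to $E$ is $m$-measurable, and there is a Borel
map $s\colon E\to E'$ with $(e,s(e))\in S$ for $m$-a.e.\ $e$ in this
projection.

\smallskip
For $p\in\PP$, let $v_p$ be the convex function with $\nabla v_p(\gamma)=p$. It
lies between an affine function and $v_p(0)+\langle z,\nabla v_p(z)\rangle$, so
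it is $\gamma$-integrable. We normalize it and name its conjugate:
\[
\int v_p\,d\gamma=0,\qquad\psi_p\coloneqq v_p^*.
\]

\section{A first-order condition for stretched Brownian motion}\label{sec:first}

We start with three standard properties of the functions $\psi_p$.

\begin{lemma}\label{lem:psi}
Let $p,q\in\PP$.
\begin{enumerate}
\item[(i)] $F(q)\le\int\psi_p\,dq$, with equality if $q=p$. In particular,
$\psi_p\ge0$ and $F$ is concave.
\item[(ii)] $\psi_p=+\infty$ outside $\csupp(p)$.
\item[(iii)] The map $p\mapsto v_p(z)$ is continuous for each $z$, and
$(p,y)\mapsto\psi_p(y)$ is lower semicontinuous.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Integrate $\langle z,y\rangle\le v_p(z)+\psi_p(y)$, which is an equality
for $y=\nabla v_p(z)$. The choice $q=\delta_y$ gives $\psi_p(y)\ge0$, and $F$
is concave as a minimum of linear functionals.

(ii) If $y\notin\csupp(p)$, there are $e\in\Rd$ and $c<\langle e,y\rangle$ with
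$\langle e,\nabla v_p\rangle\le c$ a.e. Then $v_p(te)\le v_p(0)+ct$, so
$\psi_p(y)\ge t(\langle e,y\rangle-c)-v_p(0)$, for all $t>0$.

(iii) Let $p_n\to p$. The maps $\nabla v_{p_n}$ converge to $\nabla v_p$ in
$\gamma$-probability, and their $L^2(\gamma)$-norms converge as well, so they
converge in $L^2(\gamma)$. By the Poincar\'e inequality, $v_{p_n}\to v_p$ in
$L^2(\gamma)$. Every subsequence thus has a further subsequence converging to
$v_p$ a.e., and hence everywhere by convexity \cite[Theorem 10.8]{Ro70}. This
proves the first claim. Consequently
$\psi_p(y)=\sup_z(\langle z,y\rangle-v_p(z))$ is a supremum of continuous
functions of $(p,y)$.
\end{proof}

Next we recall the reduction to \eqref{eq:J}. Given $\pi\in\MT$ and $X\sim\mu$
independent of $W$, define a martingale with $\Law(M^\pi_0,M^\pi_1)=\pi$ by
\begin{equation}\label{eq:Mpi}
M^\pi_t\coloneqq\E[\nabla v_{\pi_X}(W_1)\mid X,\ W_s,\ s\le t]
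=(\nabla v_{\pi_X}\ast\gamma^{1-t})(W_t).
\end{equation}

\begin{lemma}[\cite{BBHK}]\label{lem:static}
A martingale $M$ with $\pi\coloneqq\Law(M_0,M_1)\in\MT$ is stretched Brownian
motion if and only if $\pi$ is optimal and $M$ has the law of $M^\pi$.
\end{lemma}

\begin{proof}
If $M$ is admissible in \eqref{MBB}, then by It\^o's isometry its cost is
\[
\E|M_1-M_0-W_1|^2=d+\int|y|^2\,d(\nu-\mu)-2\,\E\langle W_1,M_1\rangle.
\]
Given $M_0=x$, the pair $(W_1,M_1)$ is a coupling of $\gamma$ and $\pi_x$.
Hence $\E\langle W_1,M_1\rangle\le J(\pi)$. By Brenier's theorem, equality holds
if and only if $M_1=\nabla v_{\pi_{M_0}}(W_1)$, that is, $M=M^\pi$ with
$X=M_0$. Finally, every process of the form \eqref{eq:Mpi} is admissible, by
the martingale representation theorem.
\end{proof}

We can now state the first-order condition.

\begin{proposition}\label{prop:first}
A coupling $\kappa\in\MT$ is optimal if and only if
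\begin{equation}\label{eq:first}
\int\psi_{\kappa_x}(y)\,\pi(dx,dy)\le J(\kappa)
\qquad\text{for all }\pi\in\MT.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:psi}(i), the left-hand side of \eqref{eq:first} is at least
$J(\pi)$, so the condition is sufficient. Conversely, let $\kappa$ be optimal
and put $\kappa^\eps\coloneqq(1-\eps)\kappa+\eps\pi\in\MT$ for $0<\eps<1$. Again
by Lemma \ref{lem:psi}(i),
\[
J(\kappa)\ge J(\kappa^\eps)
=\int\psi_{\kappa^\eps_x}(y)\,\kappa^\eps(dx,dy)
\ge(1-\eps)J(\kappa)+\eps\int\psi_{\kappa^\eps_x}(y)\,\pi(dx,dy).
\]
Hence $\int\psi_{\kappa^\eps_x}(y)\,\pi(dx,dy)\le J(\kappa)$. As $\eps\to0$, we
have $\kappa^\eps_x\to\kappa_x$ in $\PP$ for every $x$. The integrands are
non-negative, so Lemma \ref{lem:psi}(iii) and Fatou's lemma give
\eqref{eq:first}.
\end{proof}

Irreducibility enters the proof only through the following consequence.

\begin{corollary}\label{cor:support}
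If $(\mu,\nu)$ is irreducible and $\kappa\in\MT$ is optimal, then
$\csupp(\kappa_x)=\csupp(\nu)$ for $\mu$-a.e.\ $x$.
\end{corollary}

\begin{proof}
Let $U$ be a closed ball with rational center and radius such that $\nu(U)>0$.
The set
\[
A\coloneqq\{x\colon\psi_{\kappa_x}=+\infty\text{ on }U\}
\]
is Borel, because $p\mapsto\min_U\psi_p$ is lower semicontinuous by Lemma
\ref{lem:psi}(iii) and compactness of $U$. By \eqref{eq:first}, we have
$\pi(A\times U)=0$ for every $\pi\in\MT$. Irreducibility forces $\mu(A)=0$.

By Lemma \ref{lem:psi}(ii), for $\mu$-a.e.\ $x$ the closed convex set
$\csupp(\kappa_x)$ therefore meets each of these countably many balls. So it
contains $\supp\nu$, and hence $\csupp(\nu)$. The reverse inclusion holds a.e.\
because $\nu=\int\kappa_x\,\mu(dx)$.
\end{proof}

\section{Pairs of kernels}\label{sec:pairs}

\begin{definition}\label{def:pair}
Let $p,p'\in\PP$. A \emph{redistribution} of $(p,p')$ is a pair $(q,q')$ of
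probabilities with $q+q'=p+p'$. It is an \emph{improvement} if in addition
\[
\bary(q)=\bary(p)\qquad\text{and}\qquad F(q)+F(q')>F(p)+F(p').
\]
Note that then also $\bary(q')=\bary(p')$.
\end{definition}

\begin{lemma}\label{lem:pairs}
If $\kappa\in\MT$ is optimal, then $(\kappa_x,\kappa_{x'})$ has no improvement,
for $\mu\otimes\mu$-a.e.\ $(x,x')$.
\end{lemma}

\begin{proof}
Suppose otherwise. The set of all $(x,x',q,q')$ such that $(q,q')$ improves
$(\kappa_x,\kappa_{x'})$ is Borel. By measurable selection there is a Borel
family $(q_{x,x'},q'_{x,x'})$ which improves $(\kappa_x,\kappa_{x'})$ on a set
of positive $\mu\otimes\mu$-measure and equals $(\kappa_x,\kappa_{x'})$
elsewhere. Put
\[
\pi_x\coloneqq\frac12\int(q_{x,x'}+q'_{x',x})\,\mu(dx').
\]
Then $\bary(\pi_x)=x$. Exchanging $x$ and $x'$ in the second term shows that
$\int\pi_x\,\mu(dx)=\nu$, so this kernel defines some $\pi\in\MT$. The same
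exchange and Lemma \ref{lem:psi}(i) give
\[
\int\psi_{\kappa_x}(y)\,\pi(dx,dy)
\ge\frac12\iint\big(F(q_{x,x'})+F(q'_{x,x'})\big)\,\mu(dx)\,\mu(dx')>J(\kappa),
\]
contradicting \eqref{eq:first}.
\end{proof}

\begin{lemma}\label{lem:two}
Let $p,p'\in\PP$ satisfy $\csupp(p)=\csupp(p')$ and suppose that $(p,p')$ has
no improvement. Then $p=\nabla v_{p'}(\gamma_\zeta)$ for some $\zeta\in\Rd$.
\end{lemma}

\begin{proof}
Put $C\coloneqq\csupp(p)$ and $x\coloneqq\bary(p)$. Let $Q$ be the convex set
of redistributions of $(p,p')$, and let
$K\coloneqq\{\bary(q)\colon(q,q')\in Q\}$. This is a convex subset of $C$
containing $x$.

\smallskip\noindent
\emph{Step 1: $x\in\ri K$.} Otherwise some linear function $\ell$, not constant
on $K$, attains its maximum over $K$ at $x$ \cite[Corollary 11.6.2]{Ro70}. As
$\ell$ is not constant on $C$, there is $c\in\R$ such that both
$H_-\coloneqq\{\ell<c\}$ and $H_+\coloneqq\{\ell>c\}$ meet $C$. Since
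$C=\csupp(p)=\csupp(p')$, we have $p(H_-)>0$ and $p'(H_+)>0$. The signed measure
\[
\theta\coloneqq p(H_-)\,p'|_{H_+}-p'(H_+)\,p|_{H_-}
\]
satisfies $(p+\theta,p'-\theta)\in Q$ and $\int\ell\,d\theta>0$. This
contradicts the maximality of $\ell(x)$.

\smallskip\noindent
\emph{Step 2: the multiplier.} The function
\[
h(b)\coloneqq\sup\{F(q)+F(q')\colon(q,q')\in Q,\ \bary(q)=b\},\qquad b\in K,
\]
is bounded and concave, and $h(x)=F(p)+F(p')$ by assumption. By Step 1 it has a
supergradient $-\zeta$ at $x$ \cite[Theorem 23.4]{Ro70}. That is,
$h(b)+\langle\zeta,b\rangle\le h(x)+\langle\zeta,x\rangle$ for all $b\in K$.
Since $F(q)+\langle\zeta,\bary(q)\rangle=\MCov(\gamma_\zeta,q)$, we obtain, for
all $(q,q')\in Q$,
\begin{equation}\label{eq:mult}
\MCov(\gamma_\zeta,q)+\MCov(\gamma,q')\le\MCov(\gamma_\zeta,p)+\MCov(\gamma,p').
\end{equation}

\smallskip\noindent
\emph{Step 3: a common Brenier map.} Let $\chi$ and $\chi'$ be the couplings
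attaining the two terms on the right of \eqref{eq:mult}. Let $\nabla w$ be the
Brenier map from $\frac12(\gamma_\zeta+\gamma)$ to $\frac12(p+p')$. Then
$(\nabla w(\gamma_\zeta),\nabla w(\gamma))\in Q$, so \eqref{eq:mult} yields
\[
\int\langle z,\nabla w(z)\rangle\,d(\gamma_\zeta+\gamma)
\le\int\langle z,y\rangle\,d(\chi+\chi').
\]
Thus $\frac12(\chi+\chi')$ is also an optimal coupling of
$\frac12(\gamma_\zeta+\gamma)$ and $\frac12(p+p')$. By uniqueness it is
concentrated on the graph of $\nabla w$, and then so are $\chi$ and $\chi'$.
Hence $p=\nabla w(\gamma_\zeta)$ and $p'=\nabla w(\gamma)$. The second identity
shows that $\nabla w=\nabla v_{p'}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:static}, stretched Brownian motion is $M^\kappa$ for an
optimal $\kappa\in\MT$. By Corollary \ref{cor:support}, Lemma \ref{lem:pairs}
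and Fubini's theorem, there is a point $x_0$ such that Lemma \ref{lem:two}
applies to $(\kappa_x,\kappa_{x_0})$ for $\mu$-a.e.\ $x$. With
$v\coloneqq v_{\kappa_{x_0}}$ we obtain points $\zeta(x)\in\Rd$ such that
\begin{equation}\label{eq:kernel}
\kappa_x=\nabla v(\gamma_{\zeta(x)})\qquad\text{for $\mu$-a.e.\ }x.
\end{equation}
The map $\zeta\mapsto\nabla v(\gamma_\zeta)$ is continuous in total variation,
so the set $\{(x,\zeta)\colon\kappa_x=\nabla v(\gamma_\zeta)\}$ is Borel. By
measurable selection we may take $x\mapsto\zeta(x)$ Borel.

The gradient of the convex function $v(\zeta(x)+\cdot\,)$ maps $\gamma$ to
$\kappa_x$, so it equals $\nabla v_{\kappa_x}$. With $X$ and $W$ as in
\eqref{eq:Mpi}, the process $B_t\coloneqq\zeta(X)+W_t$ is a Brownian motion with
initial law $\zeta(\mu)$, and \eqref{eq:Mpi} becomes
\[
M^\kappa_t=(\nabla v\ast\gamma^{1-t})(B_t)=\E[\nabla v(B_1)\mid B_s,\ s\le t].
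\]
Since $\nabla v(B_1)\sim\nu$ is square-integrable, $M^\kappa$ is a Bass
martingale.
\end{proof}

Attainment in the relaxed dual problem of \cite[Proposition 4.2]{BBST}, from
which the original proof proceeds, now follows as a by-product.

\begin{corollary}
Let $(\mu,\nu)$ be irreducible, and let $\kappa$ and $v$ be as in
\eqref{eq:kernel}. Among lower semicontinuous convex functions
$\psi\colon\Rd\to(-\infty,+\infty]$ with $\mu(\dom\psi)=1$, the functional
\[
\int\Big(\int\psi\,d\kappa_x-(\psi^*\ast\gamma)^*(x)\Big)\,\mu(dx)
\]
has minimum $J(\kappa)$, attained at $v^*$. Moreover $\mu(\ri\dom v^*)=1$.
\end{corollary}

\begin{proof}
For every $\zeta\in\Rd$, the Fenchel--Young inequality gives
\[
\langle\zeta,x\rangle-(\psi^*\ast\gamma)(\zeta)\le\int\psi\,d\kappa_x-F(\kappa_x),
\]
and by \eqref{eq:kernel} equality holds for $\psi=v^*$ and $\zeta=\zeta(x)$.
Taking the supremum over $\zeta$ shows that the integrand is at least
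$F(\kappa_x)$, with equality for $\psi=v^*$. By Lemma \ref{lem:psi}(i) and (ii),
the convex set $\dom v^*=\dom\psi_{\kappa_x}$ has closure $\csupp(\kappa_x)$.
Its relative interior therefore contains the barycenter $x$ of $\kappa_x$.
\end{proof}

\section{Proof of Theorem \ref{thm:converse}}\label{sec:converse}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
\emph{Step 1: the kernels of $M$.} Almost surely, $B_0$ lies in the Borel set
$G\coloneqq\{a\colon\nabla v\in L^2(\gamma_a)\}$, and $M_0=m(B_0)$ with
$m(a)\coloneqq\int\nabla v\,d\gamma_a$. Let $a,a'\in G$ satisfy $m(a)=m(a')$.
The function
\[
z\longmapsto v(a+z)-v(a'+z)-\langle\nabla v(a'+z),a-a'\rangle
\]
is non-negative, and so is the one with $a$ and $a'$ exchanged. Their sum has
$\gamma$-integral $\langle m(a)-m(a'),a-a'\rangle=0$, so both vanish a.e. Hence
$\nabla v(a'+z)$ is a subgradient of $v$ at $a+z$ for a.e.\ $z$, that is,
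$\nabla v(a+\cdot\,)=\nabla v(a'+\cdot\,)$ a.e.

Select a Borel map $\zeta$ with $\zeta(x)\in G$ and $m(\zeta(x))=x$ for
$\mu$-a.e.\ $x$, and put $W\coloneqq B-B_0$. By the above,
$M_t=(\nabla v\ast\gamma^{1-t})(\zeta(M_0)+W_t)$. Thus \eqref{eq:kernel} holds
and $M=M^\kappa$. As the measures $\gamma_\zeta$ are mutually equivalent,
$\kappa$ is equivalent to $\mu\otimes\nu$. So $(\mu,\nu)$ is irreducible.

\smallskip\noindent
\emph{Step 2: the criterion.} By \eqref{eq:kernel}, $\psi_{\kappa_x}$ differs
from $v^*$ by an affine function, for $\mu$-a.e.\ $x$. Jensen's inequality and
Lemma \ref{lem:psi}(i) give $0\le\psi_{\kappa_x}(x)\le F(\kappa_x)$. Hence $v^*$
is $\mu$-a.e.\ finite, the number $c\coloneqq\int\psi_{\kappa_x}(x)\,\mu(dx)$ is
finite, and
\[
\int\psi_{\kappa_x}(y)\,\pi(dx,dy)=D_\pi(v^*)+c\qquad\text{for all }\pi\in\MT.
\]
For $\pi=\kappa$ the left-hand side is $J(\kappa)<+\infty$. So
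$D_\kappa(v^*)$ is finite and \eqref{eq:gap} is equivalent to \eqref{eq:first}.
The criterion now follows from Proposition \ref{prop:first} and Lemma
\ref{lem:static}.

\smallskip\noindent
\emph{Step 3: the sufficient conditions.} Here we follow \cite{BHP}. If
$v^*\in L^1(\nu)$, then $v^*\in L^1(\mu)$ by Jensen's inequality, and
$D_\pi(v^*)=\int v^*\,d(\nu-\mu)$ does not depend on $\pi$. This covers the case
$B_0\in L^2$, because
$-v(0)\le v^*(M_1)=\langle B_1,M_1\rangle-v(B_1)$ and $v$ has an affine
minorant.

If $d=1$, put $u_n(y)\coloneqq\max_{|z|\le n}(yz-v(z))$. The derivative $u_n'$
is a.e.\ the truncation of $u_{n+1}'$ to $[-n,n]$, so the non-negative Lipschitz
function $f_n\coloneqq u_{n+1}-u_n$ is convex. Since
$v^*=-v(0)+\sum_{n\ge0}f_n$, monotone convergence gives
$D_\pi(v^*)=\sum_n\int f_n\,d(\nu-\mu)$. Again this does not depend on $\pi$.

The last assertion of the theorem is proved in Appendix \ref{app:example}.
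\end{proof}

\appendix

\section{A Bass martingale which is not stretched Brownian motion}
\label{app:example}

It suffices to treat $d=2$, since for $d>2$ one can let $v$ depend on the first
two coordinates only. Identify $\R^2$ with $\mathbb C$, so that
$\langle z,y\rangle=\operatorname{Re}(\bar zy)$. Let
$\omega\coloneqq(-3+i\sqrt{55})/4$. Then $2\omega^2+3\omega+8=0$ and
$|\omega|=2$. Define
\[
v(z)\coloneqq\sup_{k\in\mathbb Z}\Big(\langle z,\omega^k\rangle-\frac{5^k}{73}\Big),
\qquad\lambda\coloneqq\frac{5}{\bar\omega}.
\]
This convex function satisfies $0\le v(z)\le|z|+\frac{73}{4}|z|^2$, so
$\nabla v$ has at most linear growth. A shift of the index gives
\begin{equation}\label{eq:scale}
v(\lambda z)=5\,v(z),\qquad\nabla v(\lambda z)=\omega\,\nabla v(z).
\end{equation}

\smallskip\noindent
\emph{Step 1: a point where four affine pieces meet.} Choose $a\in\mathbb C$
such that
\[
g(k)\coloneqq\frac{5^k}{73}+\frac7{13}-\langle a,\omega^k\rangle
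\]
vanishes at $k=0$ and $k=1$. Solving these two linear equations gives
$a\approx0.552+0.551\,i$, so $|a|<1$. The equation for $\omega$ yields
\[
2g(k+2)+3g(k+1)+8g(k)=5^k+7,
\]
whence $g(2)=4$ and $g(3)=g(4)=0$. For $k<0$ we have $2^k<7/13$, and for
$k\ge5$ we have $2^k<5^k/73$, so $g(k)>0$ in both cases. Thus $g$ vanishes on
$S\coloneqq\{0,1,3,4\}$, and $g(k)/(1+2^k)$ is bounded below by a positive
constant outside $S$. Consequently there is $r>0$ with
\begin{equation}\label{eq:local}
v(a+z)=\frac7{13}+\max_{j\in S}\langle z,\omega^j\rangle,\qquad|z|<r.
\end{equation}
We also have
\begin{equation}\label{eq:conj}
v^*(\omega^k)=5^k/73,\qquad k\in\mathbb Z.
\end{equation}
Indeed, ``$\le$'' holds by the definition of $v$, and
$\langle\lambda^ka,\omega^k\rangle-v(\lambda^ka)
=5^k(\langle a,1\rangle-\frac7{13})=5^k/73$.

The identity $2\omega^4+40=9\omega^3+33\omega$ shows that the open segments
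$(1,\omega^4)$ and $(\omega,\omega^3)$ intersect. They are not collinear, as
$(\omega^3-1)/(\omega-1)=-3-\omega/2$ is not real. So the points $\omega^j$,
$j\in S$, are the vertices of a convex quadrilateral. Each $j\in S$ is
therefore the only maximizer in \eqref{eq:local} for $z$ in a non-empty open
cone $N_j$.

\smallskip\noindent
\emph{Step 2: the Bass martingale.} Let $B_0=\lambda^na$ with probability
$\frac45\,5^{-n}$, for $n\ge0$. By \eqref{eq:scale},
\[
p_n\coloneqq\nabla v(\gamma_{\lambda^na})
=\Law\big(\omega^n\,\nabla v(a+\lambda^{-n}Z)\big),\qquad Z\sim\gamma.
\]
As $|\lambda|>1$, the second moment of $p_n$ is $O(4^n)$. Hence
$\nabla v(B_1)\in L^2$, and we obtain a Bass martingale with
\[
\kappa=\frac45\sum_{n\ge0}5^{-n}\,\delta_{x_n}\otimes p_n,
\qquad x_n\coloneqq\bary(p_n).
\]
By \eqref{eq:local} and the rotation invariance of $\gamma$,
\begin{equation}\label{eq:atoms}
p_n(\{\omega^{n+j}\})\ge\gamma(N_j\cap\{|z|<r\})>0,\qquad n\ge0,\ j\in S.
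\end{equation}

\smallskip\noindent
\emph{Step 3: a competitor.} Write $\Delta_k$ for the Dirac mass at $\omega^k$.
Put $\theta_{-1}\coloneqq0$ and
\[
\theta_n\coloneqq5^{-n}(-8\Delta_{n+1}+5\Delta_{n+2}+\Delta_{n+3}+2\Delta_{n+4}),
\qquad n\ge0.
\]
Since $2t^3+t^2+5t-8=(t-1)(2t^2+3t+8)$, each $\theta_n$ annihilates affine
functions. By \eqref{eq:conj}, $\int v^*\,d\theta_n=20$ for all $n\ge0$. For
$n\ge1$,
\[
5^n(\theta_n-\theta_{n-1})=40\Delta_n-33\Delta_{n+1}-9\Delta_{n+3}+2\Delta_{n+4}.
\]
By \eqref{eq:atoms} there is thus a single $\eps>0$ such that
$q_n\coloneqq p_n+\eps\,5^n(\theta_n-\theta_{n-1})$ is a probability with
barycenter $x_n$, for every $n\ge0$. Set
\[
\pi\coloneqq\frac45\sum_{n\ge0}5^{-n}\,\delta_{x_n}\otimes q_n.
\]
The perturbations of the second marginal telescope, and $\theta_n\to0$ in total
variation. So $\pi$ is a martingale coupling with the same marginals as
$\kappa$. However,
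\[
D_\pi(v^*)-D_\kappa(v^*)
=\frac{4\eps}{5}\sum_{n\ge0}\int v^*\,d(\theta_n-\theta_{n-1})=16\,\eps>0,
\]
and \eqref{eq:gap} fails. \qed

\end{document}
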